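\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmi}{Theorem}
\newtheorem*{cori}{Corollary}

\title{On the knot type of a random Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the closed curve in $\R^3$ given by a Fourier series with independent Gaussian coefficients of size $j^{-\alpha}$, and the knot type $K_n$ of its $n$-th partial sum. We show that there are exactly three regimes.

For $\alpha\le 3/2$, which includes random trigonometric polynomials with identically distributed coefficients, the probability of any given knot type decays faster than every power of $n$. This proves the Frisch--Wasserman--Delbr\"uck conjecture for these models.

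For $3/2<\alpha<11/6$ the series defines a simple closed curve of class $C^1$. This curve is nevertheless a \emph{wild} knot with positive probability, and it is unknotted with positive probability. For $\alpha\ge 11/6$ it is almost surely tame and $K_n$ is eventually constant. Thus the threshold for tameness is $11/6$, and not the value $3/2$ previously proposed.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when a random Fourier series in three-space is knotted, and when it has a tame knot type at all. The two questions turn out to have different critical exponents.

\subsection{Fourier knots}
Every tame knot can be parametrized by three trigonometric polynomials \cite{Kauffman}. Choosing their coefficients at random gives a model of a smooth random knot, considered by G. Buck \cite{Buck}, C. Westenberger \cite{West} and I. Rivin \cite{Rivin}; see also the survey \cite{EZ}.

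The basic question about any model of random knots is the one raised by H. Frisch and E. Wasserman \cite{FW} and by M. Delbr\"uck \cite{Del}: is a long random closed curve knotted with probability tending to one? To our knowledge this has remained open for Fourier knots, even when the coefficients are identically distributed.

\subsection{Random Fourier knots}
Let $a_j,b_j$ $(j\ge1)$ be independent standard Gaussian vectors in $\R^3$. For $\alpha\in\R$ put
\begin{equation}\label{eq:model}
\gamma_n(t)=\sum_{j=1}^n j^{-\alpha}\,(a_j\cos jt+b_j\sin jt),\qquad t\in\R/2\pi\Z .
\end{equation}
This is the model of \cite{Rivin}, where the exponent has the opposite sign. Almost surely $\gamma_n$ is an embedding (Lemma \ref{lem:stable}), and we write $K_n$ for its oriented knot type. When $\alpha>3/2$ the sums converge in $C^1$ to a simple closed curve, which we call $\gamma$ (Lemma \ref{lem:limit}).

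\subsection{Slow decay}
Our first result shows that for $\alpha\le3/2$ no knot type is likely.

\begin{thmi}
Let $\alpha\le 3/2$ and $A>0$. For all large $n$ and every knot type $K$,
\[
\PP\{K_n=K\}\le n^{-A}.
\]
In particular, almost surely each knot type occurs only finitely often in the sequence $(K_n)$.
\end{thmi}

There are two difficulties. The curve $\gamma_n$ is analytic, so it cannot be changed on one arc without being changed everywhere. Moreover, for small $\alpha$ it fills space so densely that a small knot tied in one strand is pierced by many other strands.

The proof, given in Sections \ref{sec:algebra} and \ref{sec:slow}, never asks for a region free of other strands. We find many pairs of strands that almost touch, and we attach an independent random sign to \emph{each} of the two strands. The signs push the strands slightly up or down. A Vassiliev invariant of order $k$ then becomes a polynomial of degree $2k$ in the signs, and the other strands affect only its terms of lower degree. A dimension count shows that many such polynomials are unlikely to take prescribed values simultaneously.

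\subsection{Wild knots}
Rivin \cite{Rivin} identifies the range $\alpha>3/2$, in which the series is $C^1$, with the range of tame knots. A simple $C^1$ curve is indeed tame if its velocity never vanishes \cite[Appendix I]{CF}. But $\gamma'$ is a rough curve in $\R^3$, and for $\alpha<11/6$ it can pass through the origin. The identification then fails.

\begin{thmi}
Let $3/2<\alpha<11/6$. With positive probability $\gamma$ is a wild knot and the number of trefoil summands of $K_n$ tends to infinity. Also with positive probability, $\gamma$ is a $C^1$ embedding and $K_n$ is the unknot for all large $n$.
\end{thmi}

Put $h=\alpha-3/2$. Of the $1/r$ parameter intervals of length $r$, about $r^{3h-1}$ are traversed at speed $O(r^h)$. On such an interval a trefoil can be tied at a bounded cost in probability. This step is an instance of the barrier method of F. Nazarov and M. Sodin \cite{NS}. As in \cite{LL}, we combine it with stability of the isotopy type under $C^1$ perturbations, and control the perturbation by Markov's inequality.

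\subsection{Tame knots}
The exponent $11/6$ is sharp, and the critical case is tame.

\begin{thmi}
Let $\alpha\ge11/6$. Almost surely $\gamma$ is a $C^1$ embedding, hence a tame knot, and $K_n$ equals its knot type for all large $n$.
\end{thmi}

At $\alpha=11/6$ the proof adapts a covering argument of M. Talagrand \cite{Tal}; see also \cite{DMX}. The three theorems together give the following.

\begin{cori}
The probability that $K_n$ is knotted tends to one if and only if $\alpha\le3/2$. The sequence $K_n$ is almost surely eventually constant if and only if $\alpha\ge11/6$.
\end{cori}

\subsection{Other random knots}
Knotting with high probability was proved for self-avoiding lattice polygons in \cite{SW,Pip} and for Gaussian polygons in \cite{DPS}, in each case by finding local knots. W. Kendall \cite{Ken} studied the knotting of Brownian paths.

The closest precedent for our first theorem is the work of C. Even-Zohar, J. Hass, N. Linial and T. Nowik \cite{EHLN} on the Petaluma model. They prove a polynomial bound through anti-concentration of a single invariant, the Casson invariant. The doubling of degree that occurs when one modifies arcs rather than crossings goes back to M. Goussarov \cite{Gou}. Our use of top-degree forms to count points of the discrete cube is in the spirit of R. Smolensky \cite{Smo}.

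\subsection{Related problems}
We do not determine the true rate of decay for $\alpha\le3/2$. For $3/2<\alpha<11/6$ the curve can be wild only if $\gamma'$ has a zero, and we do not know whether these two events agree almost surely. It would also be interesting to treat general weights in place of $j^{-\alpha}$.

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the tools. Section \ref{sec:algebra} contains the deterministic counting argument, and Section \ref{sec:slow} applies it for $\alpha\le3/2$. The wild and tame regimes are treated in Sections \ref{sec:wild} and \ref{sec:tame}, which depend only on Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

We write $O(n^{-\infty})$ for a quantity that is $O(n^{-A})$ for every $A$. An event holds \emph{with overwhelming probability} if it fails with probability $O(n^{-\infty})$. The letters $c,C$ denote positive constants, which may depend on $\alpha$. The standard basis of $\R^3$ is $e_1,e_2,e_3$.

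\subsection{Gaussian estimates}
We use the following standard facts \cite{AT,Bog}.
\begin{enumerate}
\item[(G1)] Let $\zeta$ be a continuous centered Gaussian process on $[0,1]$ with $\zeta(0)=0$ and $\EE|\zeta(s)-\zeta(t)|^2\le\sigma^2|s-t|^a$, where $a>0$. Then $\EE\sup|\zeta|^p\le C_{a,p}\sigma^p$. For fixed $a$ and $\sigma$, the laws of all such processes form a tight family in $C[0,1]$.
\item[(G2)] (Anderson.) Among balls of a given radius, a centered Gaussian measure gives the largest mass to the ball centered at the origin.
\item[(G3)] (Cameron--Martin.) If $\phi$ belongs to the Cameron--Martin space of $\gamma$, then
\[
\PP\{\gamma-\phi\in E\}=\EE\big[\mathbf 1_E(\gamma)\,e^{-\zeta-\|\phi\|^2/2}\big],
\]
where $\zeta$ is a linear functional of $\gamma$ with variance $\|\phi\|^2$ and $\EE[\zeta\gamma]=\phi$.
\end{enumerate}

\begin{lemma}\label{lem:sup}
Let $f$ be a centered Gaussian trigonometric polynomial of degree at most $n$ with $\EE|f(t)|^2\le\sigma^2$ for all $t$. With overwhelming probability $\sup|f|\le\sigma\log n$.
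\end{lemma}
\begin{proof}
By Bernstein's inequality, $\sup|f|$ is at most twice the maximum of $|f|$ over a grid of $Cn$ points. Take a union bound over the grid.
\end{proof}

\subsection{Stability of the knot type}

\begin{lemma}\label{lem:stable}
Almost surely $\gamma_n$ is an embedding. For every $A$ there is a $B$ such that, for large $n$, the following holds with probability at least $1-n^{-A}$: every curve within $n^{-B}$ of $\gamma_n$ in the $C^1$ norm is an embedding of type $K_n$.
\end{lemma}
\begin{proof}
Consider the smooth function
\begin{equation}\label{eq:F}
F(x,y)=\frac{\gamma_n(x+y)-\gamma_n(x-y)}{2\sin y}=\sum_{j=1}^n j^{-\alpha}\frac{\sin jy}{\sin y}\,(b_j\cos jx-a_j\sin jx).
\end{equation}
Its first term is a standard Gaussian vector independent of the others, so the density of $F(x,y)$ is at most $1$. A union bound over a grid of mesh $\rho/\Lambda$ gives, for $\rho<1<\Lambda$,
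\[
\PP\{\min|F|\le\rho,\ \sup|\nabla F|\le\Lambda\}\le C(\Lambda/\rho)^2\rho^3=C\Lambda^2\rho .
\]
Hence $\min|F|>0$ almost surely. Since $\sup|\nabla F|\le n^C$ with overwhelming probability, $\min|F|$ exceeds a suitable negative power of $n$ with probability at least $1-n^{-A}$.

If $\min|F|>\rho$, then $|\gamma_n(s)-\gamma_n(t)|\ge\frac2\pi\rho\operatorname{dist}(s,t)$. A perturbation whose derivative is smaller than $\rho/2$ is therefore realized by a linear homotopy through $C^1$ embeddings.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\alpha>3/2$. Almost surely $\gamma_n$ converges in $C^1$ to an injective curve $\gamma$. If in addition $\gamma'$ has no zero, then $K_n$ is the knot type of $\gamma$ for all large $n$.
\end{lemma}
\begin{proof}
For $2^i<n\le2^{i+1}$ the variance of $\gamma_n'-\gamma_{2^i}'$ is at most $C2^{-(2\alpha-3)i}$. Lemma \ref{lem:sup} and the Borel--Cantelli lemma give the convergence.

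A double point of $\gamma$ is a zero of the series \eqref{eq:F}, with $n=\infty$, at which $\sin y\ne0$. Where $\cos x\neq0$, such a zero forces $b_1$ to lie in the image of a $C^1$ map from a planar domain to $\R^3$, and this map is independent of $b_1$. The image is a null set, so this has probability zero. Where $\sin x\ne0$ we use $a_1$ instead.

The last assertion holds because the knot type is locally constant on the open set of $C^1$ embeddings.
\end{proof}

\subsection{Vassiliev invariants}
We refer to \cite{BN,CDM}. A \emph{shadow} is a generic immersion of the oriented circle in the plane. A knot diagram with a given shadow is specified by numbers $y_c\in\{0,1\}$, one for each crossing $c$, with $y_c=1$ if $c$ is positive. A set $E$ of crossings defines a chord diagram $\mathcal C_E$.

By definition, a Vassiliev invariant $v$ of order at most $k$ is a multilinear polynomial of degree at most $k$ in the $y_c$. Its top coefficients are given by its weight system $w$:
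\begin{equation}\label{eq:vass}
v=\sum_{|E|=k}w(\mathcal C_E)\prod_{c\in E}y_c+(\text{terms of degree}<k).
\end{equation}

A weight system is \emph{primitive} if it vanishes on every connected sum of two nonempty chord diagrams. Let $D_k$ be the dimension of the space of primitive complex weight systems of order $k$. We need two published results.
\begin{enumerate}
\item[(V1)] Every weight system of order $k$ is the weight system of a Vassiliev invariant of order at most $k$ (M. Kontsevich; see \cite{BN}).
\item[(V2)] $D_k$ grows faster than every power of $k$ (S. Chmutov and S. Duzhin \cite{CD}). We only use that $D_k/k\to\infty$.
\end{enumerate}
Given $k\ge2$, put $D=D_k$. By (V1) and linear algebra, we can fix chord diagrams $\mathcal C_1,\dots,\mathcal C_D$ with $k$ chords, and invariants $v_1,\dots,v_D$ of order $k$, whose weight systems are primitive and satisfy
\begin{equation}\label{eq:dual}
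w_d(\mathcal C_{d'})=\delta_{dd'}.
\end{equation}

\section{Algebra: diagrams with a common shadow}\label{sec:algebra}

\begin{prop}\label{prop:cube}
Fix a shadow and $R\ge1$. Suppose that $RD$ sets of $k$ crossings, called \emph{blocks}, are marked. Suppose that different blocks lie over disjoint arcs of the circle, and that exactly $R$ blocks have chord diagram $\mathcal C_d$ for each $d$.

Consider a family of knot diagrams with this shadow, indexed by $x\in\{\pm1\}^{2kRD}$. The coordinates of $x$ are split into pairs, one pair for each marked crossing. Assume that:
\begin{enumerate}
\item the sign of a marked crossing depends only on its own pair of coordinates, and takes one of its two values at exactly one of the four inputs;
\item the sign of any other crossing depends on at most one coordinate.
\end{enumerate}
Then the proportion of $x$ that give any one knot type is at most $(2^k/\sqrt R)^D$.
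\end{prop}

\begin{proof}
As a multilinear polynomial in $x$, the indicator $y_c$ has degree at most one if $c$ is unmarked. If $c$ is marked, with coordinates $x_p,x_{p'}$, then $y_c$ has top term $\pm x_px_{p'}/4$. By \eqref{eq:vass}, $v_d$ has degree at most $2k$ in $x$, and its part of degree $2k$ comes only from sets $E$ of $k$ marked crossings.

If $E$ meets two blocks, then $\mathcal C_E$ is a connected sum and $w_d(\mathcal C_E)=0$. Otherwise $E$ is a block. So by \eqref{eq:dual} the top-degree part of $v_d$ is
\[
F_d=4^{-k}\sum_{\mathfrak b}\pm x^{\mathfrak b}.
\]
Here $\mathfrak b$ runs over the $R$ blocks with diagram $\mathcal C_d$, and $x^{\mathfrak b}$ is the product of the $2k$ coordinates belonging to $\mathfrak b$.

Let $U$ be the set of $x$ that give the knot type $K$. The polynomials $x_p^2-1$ and $v_d-v_d(K)$ vanish on $U$. Passing to their top-degree parts, we get
\[
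|U|\le\dim\C[x]/(x_p^2-1,\ v_d-v_d(K))\le\dim\C[x]/(x_p^2,\ F_d),
\]
where $p$ and $d$ run over all indices. The $F_d$ involve disjoint sets of variables, so the last algebra is a tensor product of $D$ factors. The $d$-th factor is the cokernel of multiplication by $F_d$ on the span of the $2^{2kR}$ squarefree monomials in its variables.

Given such a monomial, let $J$ be the set of blocks from which it contains either all variables or none. Group together the monomials that have the same $J$ and agree outside the blocks of $J$. Each group spans an invariant subspace of dimension $2^{|J|}$, with a basis indexed by the subsets of $J$. After rescaling this basis, $F_d$ sends a subset to the sum of its one-element extensions. This operator has full rank between consecutive levels \cite{Got}. Its cokernel therefore has dimension
\[
\binom{|J|}{\lfloor|J|/2\rfloor}\le\frac{2^{|J|}}{\sqrt{|J|+1}}.
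\]

For a uniformly random monomial, $|J|$ is binomial with parameters $R$ and $2^{1-2k}$. Hence the dimension of the $d$-th factor, divided by $2^{2kR}$, is at most
\[
\EE\frac1{\sqrt{|J|+1}}\le\Big(\EE\frac1{|J|+1}\Big)^{1/2}\le\Big(\frac{2^{2k-1}}{R+1}\Big)^{1/2}\le\frac{2^k}{\sqrt R}.\qedhere
\]
\end{proof}

\section{Slow decay: every knot type is rare}\label{sec:slow}

\begin{thm}\label{thm:slow}
If $\alpha\le3/2$, then $\sup_K\PP\{K_n=K\}=O(n^{-\infty})$.
\end{thm}

The almost sure statement in the introduction follows by the Borel--Cantelli lemma. The proof has three parts. We first replace $\gamma_n$ by a curve with independent local pieces, then search these pieces for blocks, and finally apply Proposition \ref{prop:cube}.

Fix $k\ge2$ and set
\[
\e=n^{-1/(10k)},\qquad R=\lfloor\e^{-1/2}\rfloor,\qquad W=n^\delta,\qquad\tau=W^{-10}.
\]
The number $\delta>0$ will be small in terms of $k$ and $\alpha$, and $n$ is large in terms of all three. In expressions $W^{\pm C}$, the constant $C$ depends only on $k$ and $\alpha$.

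\subsection{Reduction to a local model}
We work on the circle $\R/2\pi n\Z$. For $P:(0,1]\to[0,\infty)$, let $X[P]$ denote a random curve distributed as
\[
\sum_{j=1}^n\Big(\frac{P(\xi_j)}n\Big)^{1/2}(a_j\cos\xi_ju+b_j\sin\xi_ju),\qquad\xi_j=j/n .
\]
The sum of independent curves $X[P]$ and $X[P']$ is distributed as $X[P+P']$. The rescaled knot $X(u)=n^{\alpha-1/2}\gamma_n(u/n)$ is $X[\xi^{-2\alpha}]$.

Fix a nonzero smooth $\omega\ge0$ supported in $(\frac14,\frac12)$, and normalize it so that $\frac1n\sum\omega(\xi_j)=1$. Each coordinate of $G=X[\omega]$ has covariance function $\psi(u)=\frac1n\sum\omega(\xi_j)\cos\xi_ju$. We have $\psi(0)=1$ and $-\psi''(0)\ge1/16$. For $|u|\le\pi n$,
\begin{equation}\label{eq:psi}
|\psi^{(i)}(u)|\le C_{i,N}(1+|u|)^{-N},\qquad 1-|\psi(u)|\ge c\min(u^2,1).
\end{equation}
The first bound follows from Poisson summation. The second follows from the first and from the locally smooth convergence of $\psi$ to the characteristic function of a smooth density.

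Put $m=\lfloor n/W^{20}\rfloor$ and $u_\nu=2\pi n\nu/m$ for $1\le\nu\le m$. The $\nu$-th \emph{window} is $[u_\nu,u_\nu+9kW]$. It contains the $2k$ \emph{marked points} $u_\nu+4iW$, $1\le i\le2k$. Each marked point $p$ is the center of an arc $I_p=[p-W,p+W]$. These arcs are at distance at least $2W$ from one another.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define $q\ge0$ by
\[
q(\xi)^2=\xi^{-2\alpha}\chi(\xi/\tau)^2\chi((1-\xi)/\tau)^2-2\e^2\omega(\xi).
\]
Then $q$ is smooth, $|q^{(N)}|\le C_N\tau^{-N-2}$, and $q^2\ge c\,\omega$. Moreover
\[
\xi^{-2\alpha}=P_0+q^2+P_1+2\e^2\omega,
\]
where $P_0\ge0$ is supported in $\xi\le2\tau$ and $P_1\ge0$ is supported in $\xi\ge1-2\tau$.

By \eqref{eq:psi}, the matrix $(\psi(p-p'))$ indexed by the marked points has norm at most $2$. The Cauchy--Schwarz inequality then gives $\sum_p\ell(\psi(\cdot-p))^2\le2\Var\ell(G_3)$ for every linear functional $\ell$, where $G_3$ is the third coordinate of $G$. So $\sqrt2\e G$ can be realized as the sum of $\e e_3\sum_pg_p\psi(\cdot-p)$, with independent standard Gaussians $g_p$, and an independent Gaussian remainder. We may therefore write
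\[
X=L+Y+T+\e e_3\sum_pg_p\,\psi(\cdot-p),
\]
with all terms independent. Here $L=X[P_0]$ and $Y=X[q^2]$, while $T$ is the sum of $X[P_1]$ and the remainder. The variances of $T,T',T''$ are at most $C(\tau+\e^2)$.

The curve $Y$ is the convolution of an $\R^3$-valued white noise with the kernel $\frac1{n\sqrt\pi}\sum q(\xi_j)\cos\xi_ju$. By Poisson summation, this kernel and each of its derivatives are $O(n^{-\infty})$ for $\tau^{-2}/2\le|u|\le\pi n$. Cut the kernel off smoothly to $|u|\le\tau^{-2}=W^{20}$, and call the resulting curve $\tilde Y$. The restrictions of $\tilde Y$ to different windows are independent. The variances of $Y-\tilde Y$ and of its derivatives are $O(n^{-\infty})$.

Similarly, cut $\psi$ off smoothly to a function $\varphi$ supported in $(-W,W)$, with $|\varphi|\le1$ and $\varphi=\psi$ on $[-W/2,W/2]$. The local model is
\[
Z=L+T+\tilde Y,\qquad Z_g=Z+\e e_3\sum_pg_p\,\varphi(\cdot-p).
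\]
Finally, put
\[
S=\frac1n\sum_{2\tau\le\xi_j\le\sqrt\tau}\xi_j^{2-2\alpha}\le C\log n,
\]
and call the $\nu$-th window \emph{good} if $|L'(u_\nu)|^2\le S\sqrt{\log n}$.

\begin{lemma}\label{lem:typical}
For any fixed $B$, the following hold with overwhelming probability:
\begin{enumerate}
\item $\|X-Z_g\|_{C^1}\le n^{-B}$ and $\sup|Z''|\le W$;
\item $\sup|L''|\le W^{-2}$ and $\|T\|_{C^1}\le1$;
\item at least half of the windows are good.
\end{enumerate}
\end{lemma}
\begin{proof}
The variances of $X-Z_g$ and of its first two derivatives are $O(n^{-\infty})$. The first bound follows from the Sobolev and Markov inequalities. The variance of $Y''$ is bounded, and that of $L''$ is at most $C\tau^{5-2\alpha}\le C\tau^2$. The rest of (1) and (2) now follows from Lemma \ref{lem:sup}, since $Y-\tilde Y$ is negligible in $C^2$.

If $\alpha<3/2$, then $L'$ has variance at most $C\tau^{3-2\alpha}$, while $S\ge c\tau^{(3-2\alpha)/2}$. By Lemma \ref{lem:sup}, all windows are good with overwhelming probability.

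If $\alpha=3/2$, then $S\ge\delta\log n$. Let $Q=\frac1m\sum_\nu|L'(u_\nu)|^2$. In each coordinate the vector $m^{-1/2}(L'(u_\nu))_\nu$ has a circulant covariance matrix. Its trace is at most $1+\log n$, and its eigenvalues are at most
\[
\max_i\sum_{j\le n,\ j\equiv i\ (\mathrm{mod}\ m)}\frac1j\le2 .
\]
It follows that $\EE e^{Q/8}\le3n$. Hence $Q\le\frac12S\sqrt{\log n}$ outside an event of probability at most $3n\exp(-\delta(\log n)^{3/2}/16)$. This inequality for $Q$ implies (3).
\end{proof}

\subsection{The search for blocks}
Condition on $L$ and $T$ satisfying (2) and (3) of Lemma \ref{lem:typical}. Put $\eta=W^{-2}$. In each arc $I_p$ fix a grid $\mathcal N_p$ of mesh $\e/W^3$, with at most $3W^4/\e$ points.

We examine the good windows one at a time and stop when $RD$ of them have been accepted. The current window is assigned the first diagram $\mathcal C_d$ that has been assigned to fewer than $R$ accepted windows. We use this diagram to join its marked points by $k$ chords. The window is \emph{accepted} if the following three conditions hold.
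\begin{enumerate}
\item[(A1)] For each of its chords $\{p,p'\}$, with $p<p'$,
\[
|Z(p)-Z(p')-\e e_3|\le\frac\e{100},\quad|Z'(p)-e_1|\le\frac1{100},\quad|Z'(p')-e_2|\le\frac1{100}.
\]
\item[(A2)] Let $p$ be one of its marked points, and let $p'\ne p$ be a marked point of this window or of a previously accepted one. Then $|Z(s)-Z(t)|>5\e$ for all $s\in\mathcal N_p$ and $t\in\mathcal N_{p'}$, except when $\{p,p'\}$ is a chord and both $|s-p|$ and $|t-p'|$ are less than $\eta/2$.
\item[(A3)] For each of its marked points, $1\le|g_p|\le1.01$.
\end{enumerate}
The search depends only on $L$, $T$, $\tilde Y$ and the moduli $|g_p|$.

\begin{lemma}\label{lem:trial}
If $\delta$ is small enough, then conditionally on the earlier steps the current window is accepted with probability at least $\e^{3k}W^{-C}$.
\end{lemma}
\begin{proof}
On the current window, $\tilde Y$ and the $g_p$ are independent of the earlier steps. Condition (A3) has constant probability and is independent of the other two. We bound the probability of (A1) from below, and then the probability that (A1) holds while (A2) fails from above.

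\emph{Lower bound.} For a scalar function $f$, let $\Phi(f)\in\R^{3k}$ list the numbers $f(p)-f(p')$, $f'(p)$, $f'(p')$ for all the chords of the window. Let $\Sigma$ be the covariance of $\Phi(\tilde Y_1)$, where $\tilde Y_1$ is one coordinate of $\tilde Y$.

Since $q^2\ge c\,\omega$, the covariance of $Y$ dominates a constant multiple of that of $G$. By \eqref{eq:psi}, the values and derivatives of $G_1$ at the marked points are uncorrelated up to $O(n^{-\infty})$, and their variances are at least $1/16$. Also $\Var Y_1'\le C\log n$. Thus
\begin{equation}\label{eq:Sigma}
cI\le\Sigma\le W^3I .
\end{equation}

The mean of $\Phi(Z_1)$ is $\mu=\Phi(L_1+T_1)$. To estimate it, put
\[
H(u)=\frac1{nS}\sum_{2\tau\le\xi_j\le\sqrt\tau}\xi_j^{1-2\alpha}\sin\xi_j(u-u_\nu).
\]
In this range of frequencies $q(\xi)=\xi^{-\alpha}$. So $H(u)=\Cov(Y_1(u),\zeta)$, where $S\zeta$ is the part of $Y_1'(u_\nu)$ coming from these frequencies, and $\Var\zeta=1/S$. Projecting $\zeta$ onto the span of the entries of $\Phi(Y_1)$, we get
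\[
|\Sigma^{-1/2}\Phi(H)|^2\le2/S .
\]
The factor $2$ accounts for the difference between $Y$ and $\tilde Y$.

On the window we have $H'=1+O(\tau W^2)$, and $|L'(u_\nu)|\le\log n$ because the window is good. By Lemma \ref{lem:typical}(2), it follows that $\mu=L_1'(u_\nu)\Phi(H)+O(1)$. Hence $|\Sigma^{-1/2}\mu|^2\le C\sqrt{\log n}$, and the same holds in the other two coordinates.

Condition (A1) asks $\Phi(Z)$ to lie in a bounded subset of $\R^{9k}$ of volume $c\,\e^{3k}$. By \eqref{eq:Sigma}, the density on this set is at least $W^{-C}e^{-C\sqrt{\log n}}$. Therefore
\begin{equation}\label{eq:lower}
\PP\{\text{(A1)}\}\ge\e^{3k}W^{-C}.
\end{equation}

\emph{Upper bound.} Fix a pair $s,t$ tested in (A2). Put $\ell_0(f)=f(s)-f(t)$ if $t$ is in the current window. Otherwise $Z(t)$ is already known, and we put $\ell_0(f)=f(s)$. Let $\ell_1,\dots,\ell_k$ be the differences $f(p)-f(p')$ along the chords. We claim that
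\begin{equation}\label{eq:nondeg}
\Var\sum_{i=0}^k\lambda_i\ell_i(G_1)\ge c\,\eta^2\sum_{i=0}^k\lambda_i^2 .
\end{equation}

Up to $O(n^{-\infty})\sum\lambda_i^2$, this variance is the sum of the contributions of the separate arcs. An arc of the $i$-th chord that contains neither $s$ nor $t$ contributes $\lambda_i^2$.

Suppose first that every chord has such an arc. The arc containing $s$, which belongs to the $i$-th chord, say, contributes in addition at least $(|\lambda_0|-|\lambda_i|)^2$. This gives \eqref{eq:nondeg}.

Otherwise $s$ and $t$ lie in the two arcs of a single chord, again called the $i$-th. One of them is then at distance at least $\eta/2$ from the center of its arc. By \eqref{eq:psi}, that arc contributes at least $c\eta^2(\lambda_0^2+\lambda_i^2)$, and \eqref{eq:nondeg} follows again.

As before, \eqref{eq:nondeg} passes from $G$ to $\tilde Y$. So the vector $(\ell_0(Z),\dots,\ell_k(Z))$ has density at most $W^C$ on $\R^{3k+3}$, and
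\[
\PP\{\text{(A1) holds and }|Z(s)-Z(t)|\le5\e\}\le\e^{3k+3}W^C .
\]
At most $R\e^{-2}W^C$ pairs are tested. Hence (A1) holds and (A2) fails with probability at most $\e^{3k+1/2}W^C$. For small $\delta$ this is less than half of the right side of \eqref{eq:lower}.
\end{proof}

For small $\delta$ there are at least $n^{9/10}$ good windows, and the bound in Lemma \ref{lem:trial} is at least $n^{-2/5}$. Since $RD=o(n^{1/2})$, comparison with a binomial variable shows that the search accepts $RD$ windows with overwhelming probability.

\subsection{End of the proof}
Suppose that the search succeeds and that $\sup|Z''|\le W$. Condition on everything except the signs $x_p=\operatorname{sgn}g_p$ at the marked points of the accepted windows. These signs are independent and uniform. They do not affect the projection of $Z_g$ to the $(e_1,e_2)$-plane. We check the hypotheses of Proposition \ref{prop:cube} for this projection.

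Let $\{p,p'\}$ be a chord of an accepted window, with $p<p'$. Consider its \emph{box} $|s-p|\le\eta$, $|t-p'|\le\eta$. There $|Z'(s)-e_1|\le1/50$ and $|Z'(t)-e_2|\le1/50$. Since $\e<\eta$ for small $\delta$, condition (A1) shows that the projection has exactly one crossing in the box. This crossing is transversal and lies within $\e/50$ of the center. We mark it.

At the marked crossing the height difference of $Z$ lies in $(0.98\e,1.02\e)$. The numbers $|g_p|\varphi(s-p)$ and $|g_{p'}|\varphi(t-p')$ lie in $[0.99,1.01]$. So the height difference of $Z_g$ is negative if $(x_p,x_{p'})=(-1,1)$, and positive in the other three cases. This is hypothesis (1). The marked crossings of an accepted window form a block with the assigned chord diagram.

On the arcs of the accepted windows we have $|Z'|\le2W^2$. By (A2), it follows that $|Z(s)-Z(t)|>3\e$ whenever $s$ and $t$ lie in two different such arcs and $(s,t)$ is not in a box. The $g_p$ change this difference by at most $2.02\e$, so the sign of a crossing at $(s,t)$ does not depend on $x$. Every remaining unmarked crossing involves at most one of these arcs. This is hypothesis (2).

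The projection of $Z$ need not be generic. However, all the properties just checked persist under small $C^1$ perturbations. We add the same small smooth perturbation to our finitely many curves, so that the projection becomes a shadow and each curve becomes an embedding. Curves that were already embeddings keep their knot types.

Proposition \ref{prop:cube} now bounds the conditional probability that $Z_g$ is an embedding of type $K$ by $(2^k/\sqrt R)^D$. By Lemmas \ref{lem:stable} and \ref{lem:typical}, for every $A$ and uniformly in $K$,
\[
\PP\{K_n=K\}\le n^{-A}+O(n^{-\infty})+C_k\,n^{-D_k/(40k)}.
\]
Since $k$ is arbitrary, Theorem \ref{thm:slow} follows from (V2).\qed

\section{Intermediate decay: wild knots}\label{sec:wild}

\begin{thm}\label{thm:wild}
Let $3/2<\alpha<11/6$. Each of the following events has positive probability:
\begin{enumerate}
\item $\gamma$ is wild, and the number of trefoil summands of $K_n$ tends to infinity;
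\item $\gamma$ is a $C^1$ embedding, and $K_n$ is the unknot for all large $n$.
\end{enumerate}
\end{thm}

Part (2) holds for every $\alpha>3/2$. Indeed, condition on the coefficients with $j\ge2$. With positive probability $(a_1,b_1)$ is close to a very large multiple of $(e_1,e_2)$. After rescaling, $\gamma$ is then $C^1$ close to a round circle, and Lemma \ref{lem:limit} applies.

For part (1), put $h=\alpha-3/2\in(0,1/3)$. Each coordinate of $\gamma'$ has covariance function $\varrho(t)=\sum j^{-1-2h}\cos jt$. For $|t|\le\pi$ it satisfies
\begin{equation}\label{eq:rho}
c|t|^{2h}\le\varrho(0)-\varrho(t)\le C|t|^{2h},\qquad\varrho(0)+\varrho(t)\ge c .
\end{equation}

All the events below are unchanged when a constant is added to $\gamma$, so we work modulo constants. The squared Cameron--Martin norm of $\sum(A_j\cos jt+B_j\sin jt)$ is $\sum j^{3+2h}(|A_j|^2+|B_j|^2)$. If $f$ is smooth with compact support, the periodization of $r^{1+h}f(t/r)$ has Fourier coefficients $O(r^{2+h}(1+jr)^{-N})$. Hence
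\begin{equation}\label{eq:CM}
\|r^{1+h}f(\cdot/r)\|\le C_f\qquad(0<r\le\pi).
\end{equation}

Take $f$ supported in $[\frac12,\frac32]$ with $f(1)=1$. The function in \eqref{eq:CM} then has derivative zero at $0$, and increases by $r^{1+h}$ between $0$ and $r$. By the Cauchy--Schwarz inequality and symmetry, each coordinate of $\gamma$ satisfies
\begin{equation}\label{eq:cond}
\Var\big(\gamma(t)-\gamma(0)\,\big|\,\gamma'(0)\big)\ge c|t|^{2+2h}\qquad(|t|\le\pi).
\end{equation}

\subsection{The probability of a small trefoil}
Fix a smooth embedding $\Lambda(t)=te_1+f(t)$ of $\R$ in $\R^3$, with $f$ supported in $[1,2]$, that ties a trefoil inside the open ball of radius $3$ about the origin. Choose $\kappa\in(0,1/4)$ with the following property. If $\Gamma(0)=0$ and $|\Gamma'-\Lambda'|<\kappa$ on $[-10,10]$, then $\Gamma|_{[-10,10]}$ is an embedding that meets the closed ball in a single trefoil arc, transversal to the boundary sphere.

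For a large constant $M$ and a small $r$, put
\[
\Gamma(t)=\frac{\gamma(t_0+rt)-\gamma(t_0)}{Mr^{1+h}} .
\]
We say that $\gamma$ is \emph{tied at $t_0$} if
\begin{equation}\label{eq:tied}
|\Gamma'(t)-\Lambda'(t)|<\kappa\ \text{ for }|t|\le10,\qquad|\Gamma(t)|>7\ \text{ for }10\le|t|\le\pi/r .
\end{equation}

\begin{lemma}\label{lem:tie}
There are $M$ and $c>0$ such that $\PP\{\gamma\text{ is tied at }t_0\}\ge c\,r^{3h}$ for all $t_0$ and all small $r$.
\end{lemma}
\begin{proof}
By stationarity we may take $t_0=0$. Let $E$ be the event \eqref{eq:tied} with $\Lambda(t)$ replaced by $te_1$. Condition on $\gamma'(0)=v$, where
\begin{equation}\label{eq:v}
|v/(Mr^h)-e_1|\le\kappa/2 .
\end{equation}
We first show that $E$ has conditional probability at least $1/2$ when $M$ is large and $r$ is small. In this step the constants do not depend on $M$.

Write $\gamma'(t)=v\varrho(t)/\varrho(0)+\Omega(t)$. The process $\Omega$ is centered Gaussian, is independent of $\gamma'(0)$, and vanishes at $0$. By \eqref{eq:rho} and (G1),
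\begin{equation}\label{eq:Omega}
\EE\sup_{|t|\le\lambda}\frac{|\Omega(rt)|}{Mr^h}\le\frac{C\lambda^h}M .
\end{equation}

Put $\lambda_0=M^{5/2}$, so that $\lambda_0^h\le M^{5/6}$. For small $r$, Markov's inequality gives $|\Gamma'-e_1|<\kappa$ on $[-\lambda_0,\lambda_0]$ outside an event of probability $CM^{-1/6}$. This verifies the conditions defining $E$ for $|t|\le\lambda_0$.

Next let $\lambda=2^i\lambda_0\le\pi/r$, and consider the range $\lambda\le|t|\le\min(2\lambda,\pi/r)$. By \eqref{eq:Omega}, we have $|\Gamma'|\le2+\lambda^{1/2}$ on this range outside an event of probability $C\lambda^{h-1/2}/M$. If this bound holds and $|\Gamma|\le7$ somewhere in the range, then $|\Gamma|\le10$ at one of $C\lambda^{3/2}$ fixed grid points. By \eqref{eq:cond}, the density of $\Gamma(t)$ is at most $CM^3\lambda^{-3}$. So the latter event has probability at most $CM^3\lambda^{-3/2}$.

Summing over $i\ge0$, we find that $E$ fails with conditional probability at most $C(M^{-1/6}+M^{-1}+M^{-3/4})$. Fix $M$ so that this is at most $1/2$.

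Now let $\phi=Mr^{1+h}f(\cdot/r)$. The curve $\gamma$ is tied at $0$ exactly when $\gamma-\phi\in E$. By \eqref{eq:CM}, the norm $\|\phi\|$ is bounded. The variable $\zeta$ in (G3) is independent of $\gamma'(0)$, because $\phi'(0)=0$. Choose $b$, independent of $r$, with $\PP\{\zeta>b\}\le1/4$. Then
\[
\PP\{\gamma\text{ is tied at }0\}\ge\tfrac14\,e^{-b-\|\phi\|^2/2}\,\PP\{\gamma'(0)\text{ satisfies }\eqref{eq:v}\}\ge c\,r^{3h}.\qedhere
\]
\end{proof}

\subsection{The number of small trefoils}
Let $r=1/(2m)$, and let $N_m$ be the number of points $2\pi\nu/m$, $1\le\nu\le m$, at which $\gamma$ is tied. Being tied at $t$ implies $|\gamma'(t)|\le2Mr^h$. By \eqref{eq:rho}, the pair $(\gamma'(s),\gamma'(t))$ has density at most $C\operatorname{dist}(s,t)^{-3h}$. Since $3h<1$, we obtain
\[
\EE N_m\ge c\,m^{1-3h},\qquad\EE N_m^2\le Cm^{1-3h}+Cm^{1-6h}\sum_{\nu=1}^m(\nu/m)^{-3h}\le Cm^{2-6h}.
\]
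By the Paley--Zygmund inequality, $\PP\{N_m\ge\frac12\EE N_m\}\ge c$ for all large $m$. Therefore
\[
\PP\{\limsup_{m\to\infty} N_m=\infty\}\ge c>0 .
\]

\subsection{End of the proof}
Suppose that $\limsup N_m=\infty$. For each point $t_0$ counted by $N_m$, take the closed ball of radius $3Mr^{1+h}$ about $\gamma(t_0)$. The grid points are more than $10r$ apart. So by \eqref{eq:tied} these balls are disjoint, and each meets $\gamma$ in a single trefoil arc.

We count homomorphisms from $\pi_1(\R^3\setminus\gamma)$ to the symmetric group $S_3$. Fix a transposition $\sigma$. Outside the balls, send a loop to $\sigma$ raised to its linking number with $\gamma$. Inside each ball the complement of $\gamma$ has the trefoil group, and this group has three homomorphisms to $S_3$ that send a given meridian to $\sigma$. By van Kampen's theorem, all these choices can be combined. This gives at least $3^{N_m}$ homomorphisms.

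It follows that $\pi_1(\R^3\setminus\gamma)$ is not finitely generated, so $\gamma$ is wild. For fixed $m$ the conditions \eqref{eq:tied} are open in the $C^1$ topology. By Lemma \ref{lem:limit}, $K_n$ therefore has at least $N_m$ trefoil summands for all large $n$. This proves Theorem \ref{thm:wild}.\qed

\section{Fast decay: tame knots}\label{sec:tame}

\begin{thm}\label{thm:tame}
If $\alpha\ge11/6$, then almost surely $\gamma'$ has no zero. Consequently $\gamma$ is a $C^1$ embedding, and $K_n$ is its knot type for all large $n$.
\end{thm}

Write $\gamma'(t)=b_1\cos t-a_1\sin t+U(t)$. For an interval $I$, let $\osc(U,I)$ be the diameter of $U(I)$.

\begin{lemma}\label{lem:cover}
Almost surely there is a sequence of partitions of the circle into intervals $I$, with mesh tending to zero, along which $\sum_I\osc(U,I)^3\to0$.
\end{lemma}
\begin{proof}
For a set $E$ of frequencies, let $U_E$ be the corresponding part of $U$. Since $\alpha\ge11/6$,
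\begin{equation}\label{eq:incr}
\EE|U_E(t+s)-U_E(t)|^2\le C\sum_{j\in E}j^{-5/3}\min(1,j^2s^2)\le C|s|^{2/3}.
\end{equation}
Let $I$ have length $r$. By (G1), $\EE\osc(U,I)^6\le Cr^2$.

Fix $\beta>0$. Rescale $I$ to $[0,1]$ and divide the increments of $U_E$ by $r^{1/3}$. By (G1), there is a compact set that has probability at least $1/2$ for every process obtained in this way. Cover it by finitely many balls of radius $\beta$ and apply (G2). We obtain $\theta=\theta(\beta)>0$, independent of $E$ and $I$, such that
\[
\PP\{\osc(U_E,I)\le2\beta r^{1/3}\}\ge\theta .
\]

Let $Q$ and $J$ be large integers. For $1\le i\le J$, divide the circle into intervals of length $r_i=2\pi Q^{-2i}$, each division refining the previous one. The frequency bands $E_i=(1/(Qr_i),\,Q/r_i]$ are disjoint, so the processes $U_{E_i}$ are independent.

By the first inequality in \eqref{eq:incr}, the increment of $U-U_{E_i}$ over a distance $r_is$, with $0<s\le1$, has variance at most $Cr_i^{2/3}s^{1/3}Q^{-1/3}$. So by (G1), its expected oscillation on an interval of level $i$ is at most $Cr_i^{1/3}Q^{-1/6}$.

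Call an interval $I$ of level $i$ \emph{calm} if $\osc(U,I)\le3\beta r_i^{1/3}$. A given interval of level $J$ lies in no calm interval with probability at most
\[
\Delta=(1-\theta)^J+CJQ^{-1/6}/\beta .
\]
Partition the circle into the maximal calm intervals and the remaining intervals of level $J$. Applying the Cauchy--Schwarz inequality to each of the latter, we get
\[
\EE\sum_I\osc(U,I)^3\le54\pi\beta^3+C\sqrt\Delta .
\]
This can be made arbitrarily small by choosing first $\beta$, then $J$, and then $Q$. Passing to a subsequence gives almost sure convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
On the set where $|\cos t|\ge1/2$, the equation $\gamma'(t)=0$ reads
\[
b_1=\frac{a_1\sin t-U(t)}{\cos t}.
\]
On the part of an interval $I$ lying in this set, the right side has oscillation at most $2\osc(U,I)+C'|I|$, where $C'$ is an almost surely finite random constant. By Lemma \ref{lem:cover}, its image has Lebesgue measure zero in $\R^3$. The image is independent of $b_1$, so almost surely it does not contain $b_1$.

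On the set where $|\sin t|\ge1/2$ we argue in the same way with $a_1$. The two sets cover the circle, so $\gamma'$ has no zero. The remaining assertions follow from Lemma \ref{lem:limit}.
\end{proof}

\end{document}
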